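\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vpi}{\varpi}
\newcommand{\br}{\bar{\rho}}
\newcommand{\gln}{\mathrm{GL}_n}
\newcommand{\SLn}{\mathrm{SL}_n}
\newcommand{\sln}{\mathfrak{sl}_n}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assA}{Assumption A$'$}
\newtheorem*{assB}{Assumption B$'$}
\numberwithin{equation}{section}

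\title[Trianguline lifts]{A short proof of the trianguline lifting theorem for global mod $p$ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fakhruddin, Khare and Patrikis that an odd $n$-dimensional mod $p$ Galois representation of a number field, subject to mild conditions on its image, has a finitely ramified characteristic zero lift which is trianguline above $p$. The global argument is given in full and uses only the Chebotarev density theorem, Poitou--Tate duality and Lazard's results on $p$-adic Lie groups. It works whenever $p\nmid 2n$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Gamma_F$ for the absolute Galois group of a field $F$, and let $E/\Q_p$ be a finite extension with ring of integers $\co$, uniformiser $\vpi$ and residue field $k$. In \cite{FKP1} and \cite{FKP2}, Fakhruddin, Khare and Patrikis developed Ramakrishna's method \cite{Ram} into a general tool for producing geometric lifts of mod $p$ Galois representations of totally real fields. For $\gln$ with $n>2$, or over other number fields, the spaces of local de Rham lifts are too small for this method. The same authors showed in \cite{FKP3} that the spaces of local trianguline lifts, in the sense of Colmez \cite{Col}, are large enough under the following condition at infinity.

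\begin{defn}
Let $F$ be a number field. An $n$-dimensional representation of $\Gamma_F$ over a field of characteristic $\neq 2$ is \emph{$\gln$-odd} if, for every complex conjugation, the multiplicities of the eigenvalues $1$ and $-1$ differ by at most one.
\end{defn}

If $S$ is a finite set of finite primes of $F$, let $\Gamma_{F,S}$ be the largest quotient of $\Gamma_F$ unramified at the finite primes outside $S$. The purpose of this note is to give a simpler proof of the following result, which is \cite[Theorem 1.2]{FKP3}.

\begin{thm}\label{t:main}
Let $F$ be a number field and let $\br:\Gamma_{F,S}\to\gln(k)$ be $\gln$-odd, with $\br|_{\Gamma_{F(\zeta_p)}}$ absolutely irreducible. Suppose $p\gg_{n,F}0$. Then for some finite set $S'\supset S$ and the ring of integers $\co'$ of some finite extension of $E$, there is a $\gln$-odd lift $\rho:\Gamma_{F,S'}\to\gln(\co')$ of $\br$ which is regular trianguline at each prime above $p$ and whose image contains an open subgroup of $\SLn(\co')$.
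\end{thm}

This is contained in Corollary \ref{c:triang}. As in \cite{FKP3}, it follows from a theorem which also applies to reducible $\br$, here Theorem \ref{t:triang}. The latter contains the main result \cite[Theorem 3.8]{FKP3} in its general form. It replaces the hypothesis $p\gg_n0$ of that result by $p\nmid 2n$, and asks a little less of the image (Remark \ref{r:compare}). We do not treat the variant for other reductive groups, for which see \cite{FKP3} and its improvement by Conti, Moakher and Quast \cite{CMQ}.

The only previous proof known to us is that of \cite{FKP3}, which takes its global arguments from \cite{FKP1} and \cite{FKP2}. Those arguments have since been extended by Nikoloski and Patrikis \cite{NP} to lift representations given modulo a power of $\vpi$. Luo \cite{Luo} has shown, by a longer argument with the same overall plan, that every $\br$ has a finitely ramified lift if no condition is imposed at $p$.

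\subsection{}

We keep the plan of \cite{FKP1}. One first lifts $\br$ modulo higher and higher powers of $\vpi$ with prescribed local behaviour, adding primes at each step. One then finds a single finite set of primes which suffices from some point on. The auxiliary primes are of the kind introduced by Hamblen and Ramakrishna \cite{HR}, and the idea of using them in pairs is due to Khare, Larsen and Ramakrishna \cite{KLR}. From \cite{FKP1} we also take the use of Lazard's work, and the insight that only the reduction modulo $\vpi$ of a dual Selmer group needs to vanish. The simplifications are the following.

In \cite[\S\S3--4]{FKP2} the first stage requires a batch of auxiliary dual cocycles for each candidate prime, together with an analysis of the linear disjointness of the fields they cut out. We need neither. One application of duality (Lemma \ref{l:packet}) gives a set of primes whose ramification spans the whole adjoint representation. We choose a sequence of such sets, each adapted to all its predecessors, and the pigeonhole principle picks out two which fit together. This way of using a recursive sequence is borrowed from the theory of embedding problems; see Neukirch \cite{Neu} and \cite[Chapter IX]{NSW}. All powers of $\vpi$ are treated alike, and the image is automatically large. (An observation close to Lemma \ref{l:packet} appears in \cite[\S1.2, Step 2]{Luo}.)

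In the second stage, \cite{FKP1}, \cite{FKP3} and \cite{Luo} compare Selmer groups with coefficients of different lengths. We fix one length $m$, take a Selmer group of minimal order, and count. A dual Selmer class which is nonzero modulo $\vpi$ forces the existence of $|k|^m$ Selmer classes, while the number of classes that auxiliary primes cannot detect is bounded independently of $m$.

As a result, no compatible systems of local cocycles are needed, only a lower bound for the size of one group of cocycles. Taylor's formula gives this for any analytic family of local lifts (Lemma \ref{l:taylor}). It replaces the study of lifting rings and their invariant quotients in \cite[\S4]{FKP1} and \cite[\S2]{FKP3}.

No result of \cite{FKP1}, \cite{FKP2} or \cite{FKP3}, and no other global lifting theorem, is used. Like \cite{FKP3}, we quote the existence of local lifts \cite{CHT}, \cite{EG} and the basic geometry of the trianguline variety \cite{BHS1}. To deduce Theorem \ref{t:main} from Theorem \ref{t:triang} we use the Larsen--Pink theorem on finite linear groups.

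\section{Local constructions}\label{s:local}

Until \S\ref{s:lifts} we assume that $n\geq2$ and $p\nmid 2n$. We fix a number field $F$ and a continuous $\br:\Gamma_{F,S}\to\gln(k)$, where $S$ contains the primes above $p$. Put $\Gamma_v=\Gamma_{F_v}$ and $\co_j=\co/\vpi^j$, and let $\mu$ be the Teichm\"uller lift of $\det\br$. Unless we say otherwise, \emph{lifts} of $\br$ or $\br|_{\Gamma_v}$ are continuous and have determinant $\mu$. Two lifts are \emph{strictly conjugate} if they are conjugate by a matrix congruent to $1$ modulo $\vpi$.

Let $l\geq m\geq 1$ and let $r$ be a lift to $\co_{l+m}$. Recall that the lifts congruent to $r$ modulo $\vpi^l$ are the $(1+\vpi^lz)r$, where $z$ is a cocycle with values in $\sln(\co_m)$ for the adjoint action of $r\bmod\vpi^m$. Changing $z$ by a coboundary conjugates the lift by a matrix congruent to $1$ modulo $\vpi^l$.

Throughout this section $m\geq1$ is a fixed integer and $M=\sln(\co_m)$.

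\subsection{Cocycles from analytic families}

Let $v$ be a finite prime of $F$.

\begin{defn}\label{d:cond}
A \emph{local condition of level $l_0\geq m$} at $v$ is a pair $(\cC,L)$ of the following kind. The set $\cC$ consists of lifts of $\br|_{\Gamma_v}$ to $\co$ with a common reduction modulo $\vpi^m$, through which $\Gamma_v$ acts on $M$. The group $L$ is an $\co$-submodule of $H^1(\Gamma_v,M)$. For every $r\in\cC$, every $l\geq l_0$ and every cocycle $z$ with class in $L$, the lift $(1+\vpi^lz)r\bmod\vpi^{l+m}$ is the reduction of a member of $\cC$.
\end{defn}

\begin{defn}
A \emph{family of dimension $d$} at $v$ is a collection of lifts $r_y$ of $\br|_{\Gamma_v}$ to $\co$, indexed by a neighbourhood of $0$ in $E^d$, such that $y\mapsto(r_y(\gamma_i))_i$ is an $E$-analytic immersion for some topological generators $\gamma_1,\dots,\gamma_e$ of $\Gamma_v$. We call $r_0$ its \emph{centre}.
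\end{defn}

\begin{lem}\label{l:taylor}
Given a family of dimension $d$ at $v$, there is a local condition $(\cC,L)$ of some level such that $\cC$ is compact, contains the centre, and consists of strict conjugates of members of the family, and
\[
|L|\geq|\co_m|^{\,d-(n^2-1)}\,|M^{\Gamma_v}|.
\]
\end{lem}

\begin{proof}
Put $f(y)=(r_y(\gamma_i)r_0(\gamma_i)^{-1})_i$, and let $J:E^d\to M_n(E)^e$ be its derivative at $0$. Since $J$ is injective, after a linear change of coordinates we have $J^{-1}(M_n(\co)^e)=\co^d$. Then $J$ is injective modulo $\vpi^m$. By the power series expansion of $f$ there is an $l_0\geq m$ such that
\[
f(y+\vpi^lu)\equiv f(y)+\vpi^lJu\pmod{\vpi^{l+m}}
\]
for all $y\in\vpi^{l_0}\co^d$, $u\in\co^d$ and $l\geq l_0$. In particular $r_y\equiv r_0\pmod{\vpi^m}$ for these $y$, and
\[
r_{y+\vpi^lu}\equiv(1+\vpi^lz_u)r_y\pmod{\vpi^{l+m}}
\]
for a cocycle $z_u\in Z^1(\Gamma_v,M)$ with $z_u(\gamma_i)=(Ju)_i\bmod\vpi^m$. Thus $z_u$ is independent of $y$ and $l$, and the $z_u$ form a module isomorphic to $\co_m^d$.

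Let $L$ be the image of this module in $H^1(\Gamma_v,M)$. Let $\cC$ be the set of conjugates of the $r_y$, $y\in\vpi^{l_0}\co^d$, under $1+\vpi^mM_n(\co)$. This group acts trivially on $M$ and accounts for the coboundaries, so $(\cC,L)$ is a local condition of level $l_0$. The bound on $|L|$ holds because there are $|M|/|M^{\Gamma_v}|$ coboundaries.
\end{proof}

\subsection{Cocycles at auxiliary primes}\label{s:aux}

Let $e_{ij}$ be the matrix units. For $g\in\gln(\co)$ put
\[
X_g=ge_{12}g^{-1},\qquad H_g=g(e_{11}-e_{22})g^{-1}.
\]
The reductions of the $X_g$ are the nilpotent matrices of rank one. They span $\sln(k)$ over $\F_p$, since they include the nonzero multiples of $e_{ij}$ and of $e_{ii}-e_{ij}+e_{ji}-e_{jj}$ for $i\neq j$. The $H_g$ also span $\sln(k)$, since $H_g+X_g$ is conjugate to $H_g$.

Fix a generator of $\Z_p(1)$. Let $v$ be a prime whose norm $q_v$ is congruent to $1$ modulo $p$. Let $\sigma_v\in\Gamma_v$ be an arithmetic Frobenius, and let $\tau_v$ be an element of inertia which the tame character sends to our generator. The maximal pro-$p$ quotient of $\Gamma_v$ is generated by $\sigma_v$ and $\tau_v$, with the single relation $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}$.

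For $q\in1+p\Z_p$ put
\[
t(q)=\diag\bigl(q^{(n-1)/2},q^{(n-3)/2},\dots,q^{(1-n)/2}\bigr)\in\SLn(\co),
\]
taking $q^{1/2}$ in $1+p\Z_p$. Fix $q_0\neq1$ in $1+p^m\Z_p$ and put $t_0=t(q_0)$. Choose $c\geq m$ such that the diagonal entries of $t_0$ are distinct modulo $\vpi^c$.

\begin{defn}
A prime $v$ is \emph{auxiliary} if $\br|_{\Gamma_v}$ is trivial and $q_v\equiv q_0\pmod{p^c}$. The \emph{special lifts} at such a prime are the lifts
\[
r_{g,t,y}:\quad\sigma_v\mapsto gtg^{-1},\qquad\tau_v\mapsto1+yX_g,
\]
where $g\in\gln(\co)$, $y\in\vpi\co$, and $t=\diag(t_1,\dots,t_n)\in\SLn(\co)$ satisfies $t\equiv t_0\pmod{\vpi^c}$ and $t_1=q_vt_2$.
\end{defn}

For example, one can always take $t=t(q_v)$.

\begin{lem}\label{l:aux}
Let $v$ be an auxiliary prime.
\begin{enumerate}
\item Every special lift is the centre of a family of dimension $n^2-1$.
\item For $g\in\gln(\co)$, the pair
\begin{align*}
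\cC_{v,g}&=\{r_{g',t,y}: g'\equiv g\bmod\vpi^m,\ y\in\vpi^{m+c}\co\},\\
L_{v,g}&=\{z\in\Hom(\Gamma_v,M):\tr(H_gz(\sigma_v))=0,\ z(\tau_v)\in\co_mX_g\}
\end{align*}
is a local condition of level $2c+m$, and $|L_{v,g}|=|M^{\Gamma_v}|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider $r_{g(1+Y),t',y'}$ for $(Y,t',y')$ near $(0,t,y)$, where $Y$ has zero diagonal. There are $(n^2-n)+(n-2)+1$ parameters. As $t$ has distinct eigenvalues, the first-order variation of the image of $\sigma_v$ determines those of $Y$ and $t'$. The image of $\tau_v$ then determines that of $y'$. So we have an immersion.

(2) The members of $\cC_{v,g}$ are trivial modulo $\vpi^m$, and $q_v-1$ kills $M$. Hence $z\mapsto(z(\sigma_v),z(\tau_v))$ identifies $H^1(\Gamma_v,M)=\Hom(\Gamma_v,M)$ with $M^2$, and $|L_{v,g}|=|M|$.

Let $l\geq2c+m$. As $L_{v,g}$ depends only on $g\bmod\vpi^m$, after a change of basis it suffices to consider $r=r_{1,t,y}$ and $z\in L_{v,1}$. Lift $z(\tau_v)$ to $be_{12}$ with $b\in\co$. Lift $z(\sigma_v)$ to $\Delta+Y$, where $\Delta$ is diagonal with $\Delta_{11}=\Delta_{22}$ and $Y$ has zero diagonal. Put
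\[
w=1+\vpi^l\sum_{i\neq j}\frac{Y_{ij}}{1-t_i/t_j}e_{ij},\qquad
t'=\frac{(1+\vpi^l\Delta)t}{\det(1+\vpi^l\Delta)^{1/n}},\qquad y'=y+\vpi^lb.
\]
Then $w\equiv1\pmod{\vpi^{l-c}}$ and $r_{w,t',y'}\in\cC_{v,1}$. The denominator of $t'$ is $1$ modulo $\vpi^{l+m}$. Since $2(l-c)\geq l+m$ and $y'\in\vpi^{m+c}\co$, we find that modulo $\vpi^{l+m}$
\[
wt'w^{-1}\equiv(1+\vpi^l(\Delta+Y))t,\qquad
1+y'X_w\equiv(1+\vpi^lbe_{12})(1+ye_{12}).
\]
That is, $r_{w,t',y'}\equiv(1+\vpi^lz)r$.
\end{proof}

\subsection{Families of trianguline lifts}

Let $v\mid p$, and suppose that $E$ contains all conjugates of $F_v$. Let $\mathcal{R}$ be the Robba ring of $F_v$ with coefficients in $E$. A representation $\Gamma_v\to\gln(E)$ is \emph{trianguline with parameter} $\delta=(\delta_1,\dots,\delta_n)$, where the $\delta_i:F_v^\times\to E^\times$ are characters, if its $(\varphi,\Gamma)$-module is a successive extension of the rank one modules $\mathcal{R}(\delta_i)$. For a tuple $\mathbf{k}$ of integers indexed by the embeddings $F_v\to E$, let $x^{\mathbf{k}}$ be the corresponding algebraic character. The representation is \emph{regular trianguline} if it has a parameter for which no $\delta_i/\delta_j$, $i\neq j$, equals $x^{-\mathbf{k}}$ or $|x|x^{\mathbf{k}+\mathbf{1}}$ with $\mathbf{k}\geq0$. This is the notion used in \cite{BHS1} and \cite{FKP3}. It is preserved by twisting by characters.

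Put $f_v=[F_v:\Q_p]$ if $v\mid p$, and $f_v=0$ otherwise. We quote the following local results. In them $E$ is sufficiently large and determinants are not fixed.
\begin{itemize}
\item[(a)] If $v\nmid p$, the universal lifting ring of $\br|_{\Gamma_v}$ has a quotient which is a power series ring over $\co$ in $n^2$ variables \cite[\S2.4.4]{CHT}.
\item[(b)] If $v\mid p$, the pairs $(r,\delta)$, with $r$ a trianguline lift of regular parameter $\delta$, are the points of a smooth rigid space of pure dimension $n^2+f_v\frac{n(n+1)}2$. It is locally closed in the product of the space of lifts and the space of parameters \cite[Th\'eor\`eme 2.6]{BHS1}.
\item[(c)] If $v\mid p$, then $\br|_{\Gamma_v}$ has a crystalline lift with regular Hodge--Tate weights \cite[Theorem 6.4.4]{EG}. Among the crystalline lifts of these weights, those whose Frobenius eigenvalues satisfy $\varphi_i/\varphi_j\notin\{1,q_v\}$ for $i\neq j$ are Zariski dense (\cite[proof of Lemma 2.4]{BHS2}, \cite[\S4.2]{BHS3}).
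\item[(d)] Every nonzero $(\varphi,\Gamma)$-submodule of a rank one module $\mathcal{R}(\eta)$ has torsion quotient and is isomorphic to some $\mathcal{R}(\eta x^{\mathbf{k}})$ \cite[Corollary 6.2.9]{KPX}.
\end{itemize}

\begin{lem}\label{l:triang}
If $E$ is sufficiently large, then at each $v\in S$ there is a family of dimension $n^2-1+f_v\bigl(\frac{n(n+1)}2-1\bigr)$, whose members are regular trianguline if $v\mid p$.
\end{lem}

\begin{proof}
Let $\mathcal{Y}$ be the $E$-analytic manifold of $\co$-points of the ring in (a), or of $E$-points of the space in (b). Its dimension is $n^2+f_v\frac{n(n+1)}2$. In case (b) it is nonempty for large $E$. Indeed, a crystalline lift is trianguline with a parameter of the form $(x^{\mathbf{k}_i}\mathrm{unr}(\varphi_i))_i$, and this is regular for the lifts in (c).

Let $r_y$ be the representation attached to $y\in\mathcal{Y}$. The map $y\mapsto r_y$ has countable fibres. This is clear in case (a). In case (b), let $\delta$ and $\delta'$ be the parameters of two triangulations of one module. Intersecting the filtrations shows that each $\mathcal{R}(\delta_i)$ receives a nonzero map from a submodule of some $\mathcal{R}(\delta'_j)$. By (d), $\delta_i/\delta'_j$ is then algebraic.

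Since $p\nmid n$, we can form $r'_y=r_y\otimes(\mu/\det r_y)^{1/n}$, a lift with determinant $\mu$. The analytic map $y\mapsto(r'_y,\det r_y)$ again has countable fibres. Near a point where its rank is maximal it is a subimmersion \cite[Part II, \S III.10]{Ser}, and so it is an immersion there. By local class field theory, the characters lifting $\det\br|_{\Gamma_v}$ form a manifold of dimension $1+f_v$. Hence $y\mapsto r'_y$ has rank at least $\dim\mathcal{Y}-1-f_v$ at that point. Restricting it to a suitable submanifold of this dimension gives the family.
\end{proof}

\section{Lifting theorems}\label{s:global}

Let $W=\sln(k)$ with the adjoint action of $\br$. Let $K=F(\br,\zeta_p)$, and let $\kappa$ be the $p$-adic cyclotomic character. Since $p\nmid n$, the trace form identifies the Tate dual $W^*$ of $W$ with $W(1)$. Until \S\ref{s:lifts} we make the following two assumptions.

\begin{assA}
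The groups $H^0(\Gamma_F,W^*)$, $H^1(\gal(K/F),W^*)$ and $\Hom_{\F_p[\Gamma_F]}(W,W^*)$ vanish.
\end{assA}

\begin{assB}
We have $|k|>3n$. At each $v\in S$ we are given a family of dimension $d_v$, and
\[
\sum_{v\in S}\bigl(d_v-(n^2-1)\bigr)\geq\sum_{v\mid\infty}\dim_kW^{\Gamma_v}.
\]
\end{assB}

\subsection{Selmer groups and duality}\label{s:selmer}

Let $T\supset S$ be finite, and let $A=\sln(\co_j)$ with the adjoint action of a lift $\Gamma_{F,T}\to\gln(\co_j)$. We identify $A^*=A(1)$ with $A$ as an $\co$-module, using our generator of $\Z_p(1)$. The trace form gives perfect pairings
\[
\langle\ ,\ \rangle_v:H^1(\Gamma_v,A)\times H^1(\Gamma_v,A^*)\to\co_j.
\]
Suppose that $v\nmid p$, that $\Gamma_v$ acts trivially on $A$ and $A^*$, and that $\psi$ is unramified. Then, with a suitable choice of sign independent of $v$,
\begin{equation}\label{e:tame}
\langle z,\psi\rangle_v=\tr\bigl(z(\tau_v)\psi(\sigma_v)\bigr).
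\end{equation}

Given submodules $L_v\subset H^1(\Gamma_v,A)$ for $v\in T$, let $\Sel\subset H^1(\Gamma_{F,T},A)$ consist of the classes which lie in $L_v$ at each $v\in T$. Define $\Sel^*\subset H^1(\Gamma_{F,T},A^*)$ in the same way from the annihilators $L_v^\perp$. We use Poitou--Tate duality and the Greenberg--Wiles formula \cite[(8.6.7), (8.6.10), (8.7.9)]{NSW} in the following forms. As $p$ is odd, the infinite places have no higher cohomology.
\begin{itemize}
\item[(D1)] The kernels of the localisation maps at $T$ on $H^2(\Gamma_{F,T},A)$ and on $H^1(\Gamma_{F,T},A^*)$ are dual to each other.
\item[(D2)] Let $z_v\in H^1(\Gamma_v,A)$ for $v\in T$. There is an $h\in H^1(\Gamma_{F,T},A)$ with $h|_{\Gamma_v}-z_v\in L_v$ for all $v\in T$ if and only if $\sum_{v\in T}\langle z_v,\psi\rangle_v=0$ for all $\psi\in\Sel^*$. In particular, the local pairings of two global classes sum to zero.
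\item[(D3)] $\displaystyle\frac{|\Sel|}{|\Sel^*|}=\frac{|A^{\Gamma_F}|}{|(A^*)^{\Gamma_F}|}\prod_{v\in T}\frac{|L_v|}{|A^{\Gamma_v}|}\prod_{v\mid\infty}\frac1{|A^{\Gamma_v}|}$.
\end{itemize}

Each nonzero class in the finite group $H^1(\Gamma_{F,S},W^*)$ is nonzero on $\Gamma_K$, by Assumption A$'$. It is therefore nonzero at some prime outside $S$ which splits in $K$. We add one such prime to $S$ for each class, and give it the family of unramified lifts. This family has dimension $n^2-1$, so Assumption B$'$ is preserved. Localisation is now injective on $H^1(\Gamma_{F,T},W^*)$ for every $T\supset S$, because a locally trivial class is unramified outside the original set. So (D1) gives:
\begin{itemize}
\item[$(*)$] A lift $\Gamma_{F,T}\to\gln(\co_j)$ which lifts to $\co_{j+1}$ at every $v\in T$ has a lift $\Gamma_{F,T}\to\gln(\co_{j+1})$.
\end{itemize}

\subsection{The choice of auxiliary primes}\label{s:choice}

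Let $P=\ker(\SLn(\co)\to\SLn(k))$, and let $P_N$ be its image in $\SLn(\co_N)$. Since $\mu$ is trivial on $\Gamma_K$, a lift $\rho_N:\Gamma_F\to\gln(\co_N)$ maps $\Gamma_K$ into $P_N$. We call $\rho_N$ \emph{full} if it maps $\Gamma_{K(\zeta_{p^\infty})}$ onto $P_N$.

We call a finite Galois extension $K'/F$ containing $K$ \emph{admissible} if $H^1(\gal(K'/F),W^*)=0$. Equivalently, every nonzero class in $H^1(\Gamma_F,W^*)$ restricts to a nonzero homomorphism on $\Gamma_{K'}$.

\begin{lem}\label{l:full}
Let $\rho_N$ be a full lift, let $j\geq1$, and put $K'=K(\rho_N,\zeta_{p^j})$.
\begin{enumerate}
\item The field $K'$ is admissible. So is any extension $K''$ of $K'$, Galois over $F$, for which $\gal(K''/K')$ is $\Gamma_F$-isomorphic to a power of $W$.
\item There is a constant $C$, depending only on $n$, $\co$ and $[K:F]$, such that $|H^1(\gal(K'/F),\sln(\co_m))|\leq C$ for all $m\leq N$.
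\end{enumerate}
\end{lem}

\begin{proof}
By fullness, $\rho_N$ identifies $\gal(K'/K(\zeta_{p^j}))$ with $P_N$.

(1) The congruence filtration of $P_N$ has graded pieces $W$. Thus $K'$ and $K''$ are reached from $K$ by a tower of Galois extensions of $F$ in which the group $V$ of each step is a trivial $\Gamma_F$-module or a power of $W$. By Assumption A$'$, $K$ is admissible and $\Hom_{\Gamma_F}(V,W^*)=0$. Now apply inflation--restriction at each step.

(2) The group $P$ is a compact $p$-adic Lie group. By Lazard \cite[Chapter V, \S2]{Laz}, the $\co$-modules $\mathcal{H}^i=H^i(P,\sln(\co))$ are finitely generated, and $\mathcal{H}^i[1/p]$ embeds in the Lie algebra cohomology $H^i(\mathrm{Lie}\,P,\sln(E))$. As $\mathrm{Lie}\,P$ is semisimple over $\Q_p$, Whitehead's lemma shows that $\mathcal{H}^1$ is finite. Also $\mathcal{H}^0=0$. By the long exact sequence for multiplication by $\vpi^m$, both $H^0(P,\sln(\co_m))$ and $H^1(P,\sln(\co_m))$ have order at most $C_0=|\mathcal{H}^1|\,|\mathcal{H}^2_{\mathrm{tors}}|$.

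The group $H^1(P_N,\sln(\co_m))$ embeds in $H^1(P,\sln(\co_m))$. The group $\gal(K(\zeta_{p^j})/F)$ is generated by $[K:F]$ elements, since $K(\zeta_{p^j})/K$ is cyclic. By inflation--restriction we may take $C=C_0^{[K:F]+1}$.
\end{proof}

We now fix the constants of \S\ref{s:local}. Choose $m$ with
\begin{equation}\label{e:m}
|\co_m|>C.
\end{equation}
Then choose $q_0\neq1$ in the open group $\kappa(\Gamma_K)\cap(1+p^m\Z_p)$, and take $t_0$ and $c$ as in \S\ref{s:aux}.

For a full lift $\rho_N$ put $K_N=K(\rho_N,\zeta_{p^{N+c}})$. By fullness, for each $g\in\gln(\co)$ there is an $s_g\in\gal(K_N/K)$ with
\[
\rho_N(s_g)=gt_0g^{-1}\bmod\vpi^N,\qquad\kappa(s_g)=q_0\bmod p^{N+c}.
\]
Whenever we choose a prime by the Chebotarev theorem we also choose its decomposition group, so that $\sigma_v$ is prescribed as an element of the finite Galois group in question. From the definitions we get:
\begin{itemize}
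\item[$(**)$] If $v\notin S$ is unramified in $K_N$ and $\sigma_v$ restricts to $s_g$, then $v$ is auxiliary and $\rho_N|_{\Gamma_v}$ is the reduction of $r_{g,t(q_v),0}$.
\end{itemize}

Fix $g_1,\dots,g_b\in\gln(\co)$ such that the $\bar X_a=X_{g_a}\bmod\vpi$ span $W$ over $\F_p$.

\begin{lem}\label{l:packet}
Let $K'$ be admissible and let $s_1,\dots,s_b\in\gal(K'/K)$. Let $T\supset S$ be finite and let $z_v\in H^1(\Gamma_v,W)$ for $v\in T$. Then there are distinct primes $v_1,\dots,v_b\notin T$, unramified in $K'$, and a class $h\in H^1(\Gamma_{F,T\cup\{v_1,\dots,v_b\}},W)$ such that
\[
\sigma_{v_a}|_{K'}=s_a,\qquad h(\tau_{v_a})=\bar X_a,\qquad h|_{\Gamma_v}=z_v\quad(v\in T).
\]
\end{lem}

\begin{proof}
Let $V=H^1(\Gamma_{F,T},W^*)$. Consider the homomorphism
\[
\lambda:(\Gamma_K)^b\to\Hom_k(V,k),\qquad\lambda(\gamma_1,\dots,\gamma_b)(\psi)=\sum_a\tr\bigl(\bar X_a\psi(\gamma_a)\bigr).
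\]
The image of $(\Gamma_{K'})^b$ is the additive span of the functionals $\psi\mapsto\tr(X\psi(\gamma))$ with $X\in W$ and $\gamma\in\Gamma_{K'}$. It is thus a $k$-subspace. No nonzero $\psi$ is killed by all these functionals, because $K'$ is admissible. So $\lambda$ is already surjective on $(\Gamma_{K'})^b$.

We can therefore choose lifts $\gamma_a\in\Gamma_K$ of the $s_a$ such that
\begin{equation}\label{e:sum}
\sum_{v\in T}\langle z_v,\psi\rangle_v+\sum_a\tr\bigl(\bar X_a\psi(\gamma_a)\bigr)=0\qquad\text{for all }\psi\in V.
\end{equation}
Choose the $v_a$ so that $\sigma_{v_a}$ agrees with $\gamma_a$ on the finite extension of $K'$ cut out by $V$. Let $z_{v_a}:\Gamma_{v_a}\to W$ be a homomorphism sending $\tau_{v_a}$ to $\bar X_a$. Apply (D2) with $L_v=0$ for $v\in T$ and with $L_{v_a}$ the group of unramified classes. Then $\Sel^*=V$, and by \eqref{e:tame} the condition in (D2) is \eqref{e:sum}.
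\end{proof}

\subsection{The general lifting theorem}\label{s:general}

We first construct a lift which is ramified at infinitely many primes.

\begin{prop}\label{p:infinite}
There is a lift $\varrho:\Gamma_F\to\gln(\co)$ of $\br$ such that:
\begin{enumerate}
\item $\varrho\bmod\vpi^N$ is full for every $N$;
\item for $v\in S$, $\varrho|_{\Gamma_v}$ is strictly conjugate to the centre of the given family;
\item if $\varrho$ is ramified at $v\notin S$, then $v$ is auxiliary and $\varrho|_{\Gamma_v}$ is special.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose we have a finite set $T\supset S$, a full lift $\rho_N:\Gamma_{F,T}\to\gln(\co_N)$, and lifts $r_v$ of $\rho_N|_{\Gamma_v}$ to $\co$ for $v\in T$. We require $r_v$ to be strictly conjugate to the centre if $v\in S$, and special otherwise. For $N=1$ we take $T=S$ and $\rho_1=\br$. We will construct such data for $N+1$, lifting $\rho_N$, enlarging $T$, and changing each old $r_v$ only by conjugation by a matrix congruent to $1$ modulo $\vpi^N$. The limit of the $\rho_N$ is then the required $\varrho$.

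By $(*)$, $\rho_N$ has a lift $\rho':\Gamma_{F,T}\to\gln(\co_{N+1})$. For $v\in T$ write $r_v\equiv(1+\vpi^Nz_v)\rho'|_{\Gamma_v}$, with $z_v\in Z^1(\Gamma_v,W)$.

We choose recursively disjoint sets of primes $Q_i=\{v_{i1},\dots,v_{ib}\}$ outside $T$, and cocycles $h_i\in Z^1(\Gamma_{F,T\cup Q_i},W)$, for $i=1,2,\dots$. Write $\sigma_{ia}$, $\tau_{ia}$, $q_{ia}$ for the data attached to $v_{ia}$. Our first requirement is that
\begin{equation}\label{e:own}
\sigma_{ia}|_{K_N}=s_{g_a},\qquad h_i(\tau_{ia})=\bar X_a,\qquad[h_i|_{\Gamma_v}]=\tfrac12[z_v]\quad(v\in T).
\end{equation}
Given this, $(**)$ shows that there are unique elements $D_{ia}\in W$ with
\begin{equation}\label{e:defect}
g_at(q_{ia})g_a^{-1}\equiv\bigl(1+\vpi^N(h_i(\sigma_{ia})+D_{ia})\bigr)\rho'(\sigma_{ia})\pmod{\vpi^{N+1}}.
\end{equation}
We make no attempt to control them. Our second requirement is that
\begin{equation}\label{e:cross}
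h_i(\sigma_{ja})=h_j(\sigma_{ia})=D_{ia}\qquad\text{for all $i<j$ and all $a$.}
\end{equation}

Suppose that the choices have been made for all $i<j$. The equivariant homomorphism $(h_1,\dots,h_{j-1}):\Gamma_{K_N}\to W^{j-1}$ is surjective, since it sends $\tau_{ia}$ to $\bar X_a$ in the $i$-th factor. The extension $K'$ of $K_N$ which it cuts out is therefore admissible, by Lemma \ref{l:full}(1). Surjectivity also shows that $s_{g_a}$ has a lift $s_a\in\gal(K'/K)$ with $h_i(s_a)=D_{ia}$ for all $i<j$. Apply Lemma \ref{l:packet} to these $s_a$ and the set $T\cup Q_1\cup\dots\cup Q_{j-1}$. As local classes take $\frac12[z_v]$ at $v\in T$, and the unramified homomorphism $\sigma_{ia}\mapsto D_{ia}$ at $v_{ia}$. This yields $Q_j$ and $h_j$ satisfying \eqref{e:own} and \eqref{e:cross}.

As $W^b$ is finite, there are $i<j$ with $D_{ia}=D_{ja}$ for all $a$. Put
\[
\rho_{N+1}=\bigl(1+\vpi^N(h_i+h_j)\bigr)\rho',
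\]
which is unramified outside $T\cup Q_i\cup Q_j$. At $v\in T$, it is the reduction of a conjugate of $r_v$ of the allowed kind, by \eqref{e:own}. At $v=v_{ia}$ and at $v=v_{ja}$, equations \eqref{e:own}--\eqref{e:cross} show that it is the reduction of the special lift $r_{g_a,t(q_v),\vpi^N}$. Finally, the $\tau_{ia}$ lie in $\Gamma_{K(\zeta_{p^\infty})}$, and their images $1+\vpi^N\bar X_a$ generate the kernel of $P_{N+1}\to P_N$. So $\rho_{N+1}$ is full.
\end{proof}

\begin{thm}\label{t:general}
Let $n\geq2$ and $p\nmid2n$. Under Assumptions A$'$ and B$'$ there are a finite set $T\supset S$ and a lift $\rho:\Gamma_{F,T}\to\gln(\co)$ of $\br$ such that:
\begin{enumerate}
\item for each $v\in S$, $\rho|_{\Gamma_v}$ is strictly conjugate to a member of the given family;
\item the image of $\rho$ contains $P$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\varrho$ from Proposition \ref{p:infinite}, and let $\Gamma_F$ act on $M=\sln(\co_m)$ through $\varrho$.

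\smallskip
\emph{Step 1: the choice of $T$.}
Let $S_1$ be the finite set consisting of $S$ and the primes at which $\varrho\bmod\vpi^{m+c}$ is ramified. At each $v\in S_1$ there is a family with centre $\varrho|_{\Gamma_v}$. It is a strict conjugate of the given family if $v\in S$, and is provided by Lemma \ref{l:aux}(1) otherwise. Lemma \ref{l:taylor} gives local conditions at these primes. Choose a common level $l_0\geq2c+m$ for them, and put $N=l_0+m$ and $\rho_N=\varrho\bmod\vpi^N$.

By a \emph{system} we mean a finite set $T\supset S$, outside which $\rho_N$ is unramified, together with local conditions $(\cC_v,L_v)_{v\in T}$ of level $l_0$ such that:
\begin{itemize}
\item $\rho_N|_{\Gamma_v}$ is the reduction of a member of $\cC_v$ for all $v\in T$;
\item the conditions at $v\in S$ are those just chosen;
\item $|L_v|\geq|M^{\Gamma_v}|$ for $v\in T\setminus S$.
\end{itemize}
Systems exist. Indeed, if $\rho_N$ is ramified at $v\notin S_1$, then $\varrho|_{\Gamma_v}=r_{g,t,y}$ with $y\in\vpi^{m+c}\co$, and we can use Lemma \ref{l:aux}(2) at $v$.

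Fix a system for which $\Sel\subset H^1(\Gamma_{F,T},M)$ has the smallest possible order. As $H^0(\Gamma_F,W^*)=0$, the modules $M^*/\vpi^i$ have no nonzero invariants. So (D3), Lemma \ref{l:taylor} and Assumption B$'$ give
\begin{equation}\label{e:ineq}
|\Sel|\geq|\Sel^*|.
\end{equation}

\smallskip
\emph{Step 2: every $\psi\in\Sel^*$ has image $\bar\psi=0$ in $H^1(\Gamma_{F,T},W^*)$.}
Suppose that $\bar\psi\neq0$. Multiplication by $\vpi^{m-1}$ embeds $W^*$ in $M^*$, and the quotient has no nonzero invariants. The induced map on $H^1$ is thus injective, and it sends $\bar\psi$ to $\vpi^{m-1}\psi$. So $\psi$ generates a free $\co_m$-module. By \eqref{e:ineq} and \eqref{e:m},
\[
|\Sel|\geq|\co_m|>C.
\]
By Lemma \ref{l:full}(2), some $\phi\in\Sel$ is nonzero on $\Gamma_{K_N}$. By Lemma \ref{l:full}(1), $\bar\psi$ is nonzero on $\Gamma_{K_N}$ as well.

Take a nonzero value $Z\in\sln(k)$ of $\bar\psi$ on $\Gamma_{K_N}$. Write a nonzero value of $\phi$ on $\Gamma_{K_N}$ as $\vpi^iY$, where $Y\in M$ has reduction $\bar Y\neq0$. Since the $X_g$ and the $H_g$ each span $\sln(k)$, the expressions
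\[
\det(g)\tr(X_gZ),\qquad\det(g)\tr(H_g\bar Y),\qquad\det(g)
\]
are nonzero polynomials of degree $n$ over $k$ in the entries of $g$. As $|k|>3n$, their product is nonzero at the reduction of some $g\in\gln(\co)$. For this $g$, both
\[
\gamma\mapsto\tr(X_g\bar\psi(\gamma))\in k\qquad\text{and}\qquad\gamma\mapsto\tr(H_g\phi(\gamma))\in\co_m
\]
are nonzero on $\Gamma_{K_N}$.

These maps are homomorphisms on the subgroup of $\Gamma_K$ acting trivially on $M$. That subgroup contains the coset $s_g\Gamma_{K_N}$, since $t_0\equiv1\pmod{\vpi^m}$. Each map therefore vanishes on a proportion at most $1/p$ of this coset. As $p>2$, there is a point of the coset where neither vanishes. By the Chebotarev theorem there is a prime $w\notin T$ with
\begin{equation}\label{e:w}
\sigma_w|_{K_N}=s_g,\qquad\tr(X_g\psi(\sigma_w))\in\co_m^\times,\qquad\tr(H_g\phi(\sigma_w))\neq0.
\end{equation}

By $(**)$ and Lemma \ref{l:aux}(2), adjoining $w$ with the condition $(\cC_{w,g},L_{w,g})$ gives a new system. Let $\phi'$ lie in its Selmer group, and write $\phi'(\tau_w)=xX_g$. The local pairings of $\phi'$ with $\psi$ vanish at all $v\in T$. So by (D2) and \eqref{e:tame},
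\[
0=\langle\phi',\psi\rangle_w=x\tr(X_g\psi(\sigma_w)).
\]
Hence $x=0$, so $\phi'$ is unramified at $w$ and lies in $\Sel$. The new Selmer group is thus contained in $\Sel$. It does not contain $\phi$, by \eqref{e:w}. This contradicts minimality.

\smallskip
\emph{Step 3: lifting with $T$ fixed.}
Let $j\geq N$. Suppose that $\rho_j:\Gamma_{F,T}\to\gln(\co_j)$ is a lift congruent to $\varrho$ modulo $\vpi^{l_0}$, and that at each $v\in T$ it is the reduction of some $r_v\in\cC_v$. This holds for $j=N$. By $(*)$, $\rho_j$ has a lift $\rho':\Gamma_{F,T}\to\gln(\co_{j+1})$. Write $r_v\equiv(1+\vpi^jz_v)\rho'|_{\Gamma_v}$ with $z_v\in Z^1(\Gamma_v,W)$.

Let $\iota:W\to M$ be multiplication by $\vpi^{m-1}$. For $\psi\in\Sel^*$, Step 2 gives
\[
\langle\iota z_v,\psi\rangle_v=\vpi^{m-1}\langle z_v,\bar\psi\rangle_v=0.
\]
By (D2) there is an $h\in Z^1(\Gamma_{F,T},M)$ such that the class of $h|_{\Gamma_v}-\iota z_v$ lies in $L_v$ for all $v\in T$. Put $l=j+1-m\geq l_0$ and $\rho_{j+1}=(1+\vpi^lh)\rho'$. Then
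\[
\rho_{j+1}|_{\Gamma_v}\equiv\bigl(1+\vpi^l(h|_{\Gamma_v}-\iota z_v)\bigr)r_v\pmod{\vpi^{l+m}},
\]
which is the reduction of a member of $\cC_v$ by Definition \ref{d:cond}. So the induction continues.

Since $\rho_{j+1}\equiv\rho_j\pmod{\vpi^{j+1-m}}$, the $\rho_j$ converge to a lift $\rho:\Gamma_{F,T}\to\gln(\co)$. For $v\in S$ the set $\cC_v$ is compact, so it contains $\rho|_{\Gamma_v}$. This proves (1).

For (2), note that $\rho\equiv\varrho\pmod{\vpi^2}$, so the closed subgroup $\rho(\Gamma_K)$ of $P$ surjects onto $P_2$. The commutator of $1+\vpi X$ and $1+\vpi^iY$ is $1+\vpi^{i+1}[X,Y]$ modulo $\vpi^{i+2}$. Brackets span $W$ over $\F_p$, because $[H_g,X_g]=2X_g$. By induction $\rho(\Gamma_K)$ surjects onto every $P_i$, and so it equals $P$.
\end{proof}

\subsection{Application to $\gln$-odd representations}\label{s:lifts}

We now drop the standing assumptions and prove the main theorem in its general form.

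\begin{thm}\label{t:triang}
Let $F$ be a number field and suppose that $p\nmid2n$. Let $\br:\Gamma_{F,S}\to\gln(k)$ be a $\gln$-odd representation satisfying Assumption A$'$. Then for some finite set $S'\supset S$ and the ring of integers $\co'$ of some finite extension of $E$, with residue field $k'$, there is a $\gln$-odd lift $\rho:\Gamma_{F,S'}\to\gln(\co')$ of $\br$ which is regular trianguline at each prime above $p$ and whose image contains the kernel of $\SLn(\co')\to\SLn(k')$.
\end{thm}

\begin{proof}
If $n=1$, take the Teichm\"uller lift. Otherwise, add the primes above $p$ to $S$, and enlarge $E$ so that $|k|>3n$ and Lemma \ref{l:triang} applies. This does not change $K$, and it replaces the $\F_p[\Gamma_F]$-modules $W$ and $W^*$ by sums of copies of themselves. So Assumption A$'$ still holds.

Put $\beta=\frac{n(n+1)}2-1$. The families of Lemma \ref{l:triang} satisfy
\[
\sum_{v\in S}\bigl(d_v-(n^2-1)\bigr)=[F:\Q]\,\beta.
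\]
At a real place, oddness gives $\dim W^{\Gamma_v}=\lceil n^2/2\rceil-1\leq\beta$. At a complex place, $\dim W^{\Gamma_v}=n^2-1\leq2\beta$. Thus Assumption B$'$ holds, and Theorem \ref{t:general} provides $\rho$. It is $\gln$-odd because, for $p$ odd, the eigenvalue multiplicities of an involution are those of its reduction.
\end{proof}

\begin{rem}\label{r:compare}
Assumption A of \cite{FKP3} asks that $H^1(\gal(K/F),W^*)=0$, that neither $W$ nor $W^*$ have nonzero invariants, and that no nonzero $\F_p[\Gamma_F]$-quotient of $W$ be a subquotient of $W^*$. This implies Assumption A$'$, so Theorem \ref{t:triang} contains \cite[Theorem 3.8]{FKP3}.
\end{rem}

For the corollary we use \cite[Theorem 0.2]{LP}. It gives a constant $J(n)$ such that every finite subgroup $G$ of $\gln(\overline{\F}_p)$ has normal subgroups $G_3\subset G_2\subset G_1$ with the following properties: $[G:G_1]\leq J(n)$; the group $G_1/G_2$ is a product of nonabelian finite simple groups; $G_2/G_3$ is abelian of order prime to $p$; and $G_3$ is a $p$-group.

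\begin{cor}\label{c:triang}
Let $F$ be a number field and let $\br:\Gamma_{F,S}\to\gln(k)$ be $\gln$-odd and absolutely irreducible. If $[F(\zeta_p):F]>n!\,J(n)$, then the conclusion of Theorem \ref{t:triang} holds. In particular it holds if $p-1>n!\,J(n)\,[F:\Q]$.
\end{cor}

\begin{proof}
The hypothesis implies $p>n+1$, so $p\nmid2n$. Let $\bar\kappa=\kappa\bmod p$. It suffices to find $\gamma\in\Gamma_F$ with $\br(\gamma)$ scalar and $\bar\kappa(\gamma)\neq1$. Indeed, such a $\gamma$ is central in $\gal(K/F)$, acts trivially on $W$, and acts on $W^*$ by a scalar in $\F_p$ different from $1$. This forces the three groups in Assumption A$'$ to vanish.

Suppose there is no such $\gamma$. Then $\bar\kappa=\chi\circ\br$ for a character $\chi$ of $G=\br(\Gamma_F)$ which is trivial on the scalars in $G$. Since $G$ is irreducible, the normal $p$-subgroup $G_3$ is trivial. So $G_2$ is diagonalisable over $\overline{\F}_p$, and the conjugation action of $G$ on $G_2$ factors through its permutation action on the at most $n$ eigenspaces. Hence the number $r$ of conjugates of an element $x\in G_2$ divides $n!$. The product of these conjugates is central in $G$ and so is scalar, which gives $\chi(x)^r=1$.

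Thus $\chi^{n!}$ is trivial on $G_2$. It is then trivial on $G_1$, as $G_1/G_2$ is perfect. So $\chi$ has order at most $n!\,J(n)$. But its order is $[F(\zeta_p):F]$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS1} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. 367 (2017).

\bibitem{BHS2} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{Smoothness and classicality on eigenvarieties}, Invent. Math. 209 (2017).

\bibitem{BHS3} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).

\bibitem{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).

\bibitem{Col} P.~Colmez, \emph{Repr\'esentations triangulines de dimension 2}, Ast\'erisque 319 (2008).

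\bibitem{CMQ} A.~Conti, M.~Moakher and J.~Quast, \emph{The trianguline variety for reductive groups}, arXiv:2607.02215.

\bibitem{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies 215, Princeton University Press, 2023.

\bibitem{FKP1} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021).

\bibitem{FKP2} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Lifting and automorphy of reducible mod $p$ Galois representations over global fields}, Invent. Math. 228 (2022).

\bibitem{FKP3} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Trianguline lifts of global mod $p$ Galois representations}, Pacific J. Math. 320 (2022). Numbering refers to the arXiv version.

\bibitem{HR} S.~Hamblen and R.~Ramakrishna, \emph{Deformations of certain reducible Galois representations, II}, Amer. J. Math. 130 (2008).

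\bibitem{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).

\bibitem{KLR} C.~Khare, M.~Larsen and R.~Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).

\bibitem{LP} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011).

\bibitem{Laz} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).

\bibitem{Luo} Y.~Luo, \emph{Lifting mod $p$ Galois representations over global fields}, arXiv:2612.44356.

\bibitem{Neu} J.~Neukirch, \emph{On solvable number fields}, Invent. Math. 53 (1979).

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{NP} S.~Nikoloski and S.~Patrikis, \emph{Lifting mod $p^n$ Galois representations}, arXiv:2610.23579.

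\bibitem{Ram} R.~Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002).

\bibitem{Ser} J.-P.~Serre, \emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Math. 1500, Springer, 1992.

\end{thebibliography}

\end{document}
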